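\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}
\def\E{\mathbb{E}}
\def\ca{\mathcal{A}}
\def\cb{\mathcal{A}'}
\def\cf{\mathcal{F}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}

\newenvironment{pf}[1]{\par\medskip\noindent{\bf #1.}\ }%
{\hfill$\square$\par\medskip}

\begin{document}

\title{Harmonic moments of non homogeneous branching\\
processes, one generation at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(Z_n)$ be a Galton-Watson process with positive values, possibly
non homogeneous, with $Z_0=k$ and mean $k\,M_n$. A theorem of Piau
bounds $M_n\,\E(1/Z_n)$ by $1/(k-c)$, from above for every $n$ or from
below in the limit, when the offspring generating functions lie below
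or above an explicit family of index $c$. We prove the full theorem
with one conditional expectation and the integral of a power function.
We also prove its consequence for square integrable offspring laws
directly, without generating functions. There, the Cauchy-Schwarz
inequality yields the upper bound with $c=\sigma^2/(\mu-1)$, where
$\mu$ and $\sigma^2$ are the offspring mean and variance. The argument
for the main theorem applies to higher harmonic moments as well, and
to offspring laws which depend on the past.
\end{abstract}

\section*{Introduction}

To estimate the mutation rate of a polymerase chain reaction from a
sample of its product, one needs the expected inverse size $\E(1/Z_n)$
of a generation of a branching process, see Piau~(2004, 2005a). This
quantity is seldom computable, and it is usually replaced by
$1/\E(Z_n)$. Piau~(2005b) measured the error for non homogeneous
processes started from $k$ individuals. In his bounds, it amounts to
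replacing $k$ by $k-c$, for a constant $c$ which depends only on the
offspring laws.

His proof composes the generating functions of the successive
generations, compares $Z_n$ with an auxiliary negative binomial random
variable, and then evaluates and estimates the harmonic moment of that
variable. The purpose of this note is to dispense with these steps.
The hypothesis of the theorem makes the explicit process
$(1+cs/M_n)^{-Z_n/c}$ a supermartingale, or a submartingale, for each
$s\ge0$, and the conclusion is the integral of this fact with respect
to $s$. For square integrable laws, even the integral can be avoided.

\section{Results}

Let $(\xi_n)_{n\ge1}$ be distributions on $\{1,2,\ldots\}$, with
finite means $\mu_n$ and generating functions $f_n$. Set $M_0:=1$ and
$M_n:=\mu_1\cdots\mu_n$. Under $\E_k$, the process $(Z_n)_{n\ge0}$
starts from the integer $k\ge1$ and, given
$\cf_{n-1}:=\sigma(Z_0,\ldots,Z_{n-1})$, $Z_n$ is a sum of $Z_{n-1}$
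independent variables of law $\xi_n$. Thus $Z_n\ge k$, and $M_n$ is
nondecreasing. Jensen's inequality gives
$\E_k(1/Z_n\,|\,\cf_{n-1})\ge1/(\mu_nZ_{n-1})$, hence
\begin{equation}
\label{e.mono}
1/k\le M_{n-1}\,\E_k(1/Z_{n-1})\le M_n\,\E_k(1/Z_n).
\end{equation}
In particular, $M_n\,\E_k(1/Z_n)$ has a limit, which may be infinite.

We begin with the homogeneous case. The following is theorem~1 of
Piau~(2005b), with explicit constants and with a lower bound which
holds from the first generation on.

\begin{theorem}
\label{t.a}
Suppose that every $\xi_n$ is the law of a random variable $L$ with
mean $\mu$ and finite variance $\sigma^2>0$, so that $\mu>1$. Set
$$
A:=\sigma^2/(\mu-1),\qquad
v:=\E((\mu-L)_+^2)/\mu^2,\qquad
A':=v/(1+v).
$$
Then $0<A'\le A$ and
\begin{align*}
1/k\le\mu^n\,\E_k(1/Z_n)&\le1/(k-A)&&\mbox{for $k>A$ and $n\ge0$},\\
\mu^n\,\E_k(1/Z_n)&\ge1/(k-A')&&\mbox{for $k\ge1$ and $n\ge1$}.
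\end{align*}
\end{theorem}

If $\sigma^2=0$, then $\mu^n\,\E_k(1/Z_n)=1/k$ for every $n$. The first
line then holds for every positive $A$, and the second line fails for
every small positive $A'$, even in the limit. Thus the condition
$\mu\ne1$ in the original lower bound must be read as $\sigma^2>0$.

\subsection{Harmonic moments}

\begin{definition}
For $c>0$, $m\ge1$ and $0<t\le1$, let
$$
g_{c,m}(t):=\frac{t}{(m-(m-1)\,t^c)^{1/c}}
=\bigl(1+m\,(t^{-c}-1)\bigr)^{-1/c}.
$$
A law with generating function $f$ and finite mean $m$ belongs to
$\ca_c$ if $f\le g_{c,m}$ on $(0,1]$, and to $\cb_c$ if $f\ge g_{c,m}$
on $(0,1]$.
\end{definition}

Here is the main theorem of Piau~(2005b), his theorem~2.

\begin{theorem}
\label{t.b}
Let $c>0$ be a real number and $k>c$ an integer.

{\bf (1)} If $\xi_1,\ldots,\xi_n$ belong to $\ca_c$, then
$$
M_n\,\E_k(1/Z_n)\le1/(k-c).
$$

{\bf (2)} If every $\xi_i$ belongs to $\cb_c$ and $M_n\to\infty$, then
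$$
\lim_{n\to\infty}M_n\,\E_k(1/Z_n)\ge1/(k-c).
$$
\end{theorem}

\subsection{A variance criterion and the Bernoulli case}

The upper bound of theorem~\ref{t.a} comes from a criterion which
involves two moments only.

\begin{theorem}
\label{t.c}
Let $c\ge0$ and $k>c$. If the variance of $\xi_i$ is at most
$c\,(\mu_i-1)$ for every $i\le n$, then
$$
M_n\,\E_k(1/Z_n)\le M_n\,\E_k(1/(Z_n-c))\le1/(k-c).
$$
\end{theorem}

For $\xi_i=(1-x_i)\,\delta_1+x_i\,\delta_2$, the variance is
$(1-x_i)(\mu_i-1)$. Hence $c=1-x$ is admissible whenever every
$x_i\ge x$. This recovers the Bernoulli upper bounds of theorems~4, 5
and~6 of Piau~(2005b).

\subsection{Related studies}

The only earlier proof of theorem~\ref{t.b} that we know is the one in
Piau~(2005b), whose arXiv numbering we follow. It goes through the
semigroup property of $(g_{c,m})_m$ (lemma~12), a comparison for
completely monotone functions (corollaries~13 and~14), an integral
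formula for the harmonic moment of the comparison law (lemma~18), and
estimates of this integral (lemma~19). We use none of these results.

Our proof shares with his the principle of integrating an inequality
between generating functions, and the last integral of
section~\ref{s.2} becomes that of his lemma~18 after a change of
variables. The difference is that we parametrize the argument of the
generating functions so that the comparison term depends neither on
$n$ nor on the means. There is then nothing to compose, and the
comparison term integrates to $1/(k-c)$. The parametrization uses the
function $(1+cs)^{-1/c}$, which appears in Piau's section~5 as the
Laplace transform of a gamma limit. The identity behind
lemma~\ref{l.x} is Poincar\'e's equation for this function.
Martingales of the form $t_n^{Z_n}$ go back to Heyde~(1970), who takes
for $t_n$ inverse iterates of the offspring generating function.

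Piau deduces theorem~\ref{t.a} from theorem~\ref{t.b} by placing every
square integrable law in some $\ca_c$ and in some $\cb_c$. The second
inclusion needs a restriction: dividing $f(t)\ge g_{c,m}(t)$ by $t$
and letting $t\to0$ shows that a law in $\cb_c$ charges the point $1$.
Our proof of theorem~\ref{t.a} bypasses both inclusions and covers the
laws which do not charge $1$. Later, Piau~(2006, theorem~4) derived
from theorem~\ref{t.b} the explicit constant
$$
\E((L-1)^2)/\E(L-1)=A+\mu-1,
$$
which theorem~\ref{t.a} lowers to $A$.

The shifted moments $\E_k(1/(Z_n-c))$ occur in Piau~(2005a, 2005b,
2006). In particular, the Bernoulli case of lemma~\ref{l.up} below is
in section~6 of Piau~(2005b), and so is the use of exchangeability
which starts the proof of lemma~\ref{l.low}. Bounding an inverse
moment by means of two ordinary moments, as in lemma~\ref{l.up}, is
classical, see Lew~(1976) and Wooff~(1985). For the asymptotics of
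harmonic moments, which is a different question, see Ney and
Vidyashankar~(2003).

\subsection{Plan}

Section~\ref{s.2} contains the whole proof of theorem~\ref{t.b}.
Section~\ref{s.3}, which is independent of it, proves
theorems~\ref{t.a} and~\ref{t.c}. Section~\ref{s.4} gives two
extensions of theorem~\ref{t.b}.

\section{The classes $\ca_c$ and $\cb_c$}
\label{s.2}

\subsection{Results}

Fix $c>0$. For $s\ge0$, let
$$
X_n(s):=(1+cs/M_n)^{-Z_n/c}.
$$

\begin{lemma}
\label{l.x}
If $\xi_n\in\ca_c$, then $\E_k(X_n(s)\,|\,\cf_{n-1})\le X_{n-1}(s)$.
If $\xi_n\in\cb_c$, the reverse inequality holds.
\end{lemma}

\subsection{Proofs}

\begin{pf}{Proof of lemma~\ref{l.x}}
Let $t:=(1+cs/M_n)^{-1/c}$. Then $X_n(s)=t^{Z_n}$ and
$\mu_n\,(t^{-c}-1)=cs/M_{n-1}$. Hence
$$
\E_k(X_n(s)\,|\,\cf_{n-1})=f_n(t)^{Z_{n-1}}
\qquad\mbox{and}\qquad
X_{n-1}(s)=g_{c,\mu_n}(t)^{Z_{n-1}},
$$
and the hypothesis compares $f_n(t)$ with $g_{c,\mu_n}(t)$.
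\end{pf}

\begin{pf}{Proof of theorem~\ref{t.b}}
For positive $m$ and $z$, the integral of $(1+cs/m)^{-1-z/c}$ over
$s\ge0$ is $m/z$. Taking $(m,z)=(M_n,Z_n)$, then $(m,z)=(1,k-c)$,
gives
\begin{equation}
\label{e.int}
\frac{M_n}{Z_n}=\int_0^\infty\frac{X_n(s)}{1+cs/M_n}\,\dd s,
\qquad
\frac1{k-c}=\int_0^\infty X_0(s)\,\dd s.
\end{equation}
In case (1), lemma~\ref{l.x} yields $\E_k(X_n(s))\le X_0(s)$. The
denominator in (\ref{e.int}) is at least $1$, so
$M_n\,\E_k(1/Z_n)\le1/(k-c)$. In case (2), lemma~\ref{l.x} yields
$\E_k(X_n(s))\ge X_0(s)$, so
$$
M_n\,\E_k(1/Z_n)\ge\int_0^\infty\frac{X_0(s)}{1+cs/M_n}\,\dd s.
$$
Since $M_n$ increases to infinity, the right hand side tends to
$1/(k-c)$ by monotone convergence.
\end{pf}

\section{The square integrable case}
\label{s.3}

\subsection{Results}

Let $S:=L_1+\cdots+L_j$ be a sum of $j\ge1$ independent copies of a
random variable $L\ge1$ with mean $\mu$ and finite variance
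$\sigma^2$. As above, $v:=\E((\mu-L)_+^2)/\mu^2$.

\begin{lemma}
\label{l.up}
If $\sigma^2\le c\,(\mu-1)$ and $j>c$, then
$\mu\,\E(1/(S-c))\le1/(j-c)$.
\end{lemma}

\begin{lemma}
\label{l.low}
For every $j\ge1$, $\mu\,\E(1/S)\ge1/j+v/j^2$.
\end{lemma}

\subsection{Proofs}

\begin{pf}{Proof of lemma~\ref{l.up}}
If $\mu=1$, then $S=j$ and equality holds. Otherwise, let
$T:=S-j\ge0$. Then $\E(T)=j\,(\mu-1)$ and
$$
\E(T\,(S-c))=j\,\sigma^2+j\,(\mu-1)\,(j\mu-c)\le j^2\mu\,(\mu-1).
$$
By the Cauchy-Schwarz inequality,
$$
1-\E\Bigl(\frac{j-c}{S-c}\Bigr)=\E\Bigl(\frac{T}{S-c}\Bigr)
\ge\frac{\E(T)^2}{\E(T\,(S-c))}\ge1-\frac1\mu.
$$
This is the claim.
\end{pf}

\begin{pf}{Proof of lemma~\ref{l.low}}
Let $R:=S-L_1$. By exchangeability, $\E(L_1/S)=1/j$. Hence
$\mu\,\E(1/S)-1/j$ is the expectation of
$$
\frac{\mu-L_1}{L_1+R}
=\frac{\mu-L_1}{\mu+R}+\frac{(\mu-L_1)^2}{(L_1+R)(\mu+R)}
\ge\frac{\mu-L_1}{\mu+R}+\frac{(\mu-L_1)_+^2}{(\mu+R)^2}.
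$$
Since $L_1$ and $R$ are independent, the right hand side has mean
$\mu^2v\,\E((\mu+R)^{-2})$. As $\E(\mu+R)=j\mu$, this is at least
$v/j^2$ by Jensen's inequality.
\end{pf}

\begin{pf}{Proof of theorem~\ref{t.c}}
Given $\cf_{i-1}$, apply lemma~\ref{l.up} with $j=Z_{i-1}\ge k>c$.
This shows that $M_i/(Z_i-c)$ is a supermartingale for $0\le i\le n$.
Its initial value is $1/(k-c)$.
\end{pf}

\begin{pf}{Proof of theorem~\ref{t.a}}
The first line follows from (\ref{e.mono}) and from theorem~\ref{t.c}
with $c=A$. Since $L$ is not constant, $v>0$ and $0<A'<1$. From
$v-A'=vA'$, we get
$$
(k+v)(k-A')=k^2+(k-1)\,vA'\ge k^2.
$$
Hence, by (\ref{e.mono}) and lemma~\ref{l.low}, for $n\ge1$,
$$
\mu^n\,\E_k(1/Z_n)\ge\mu\,\E_k(1/Z_1)\ge(k+v)/k^2\ge1/(k-A').
$$
Comparing the two bounds for some $k>A$ gives $A'\le A$.
\end{pf}

\section{Extensions}
\label{s.4}

\subsection{Results}

The first statement contains theorem~8 of Piau~(2005b). The second
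concerns offspring laws which react to the population, like the random
efficiencies of Piau~(2005a, section~5). There, the generating
function of $Z_n$ is in general not a composition, so the original
proof does not apply.

\begin{proposition}
\label{p.hi}
Let $r>0$, $k>rc$ and $C:=\Gamma(k/c-r)/(c^r\,\Gamma(k/c))$. If
$\xi_1,\ldots,\xi_n$ belong to $\ca_c$, then
$M_n^r\,\E_k(1/Z_n^r)\le C$. If every $\xi_i$ belongs to $\cb_c$ and
$M_n\to\infty$, then $\lim_nM_n^r\,\E_k(1/Z_n^r)\ge C$.
\end{proposition}

\begin{proposition}
\label{p.ra}
Allow each $\xi_n$, hence each $M_n$, to be a measurable function of
$Z_0,\ldots,Z_{n-1}$. Then theorem~\ref{t.b} holds with
$\E_k(M_n/Z_n)$ in place of $M_n\,\E_k(1/Z_n)$, its hypotheses being
assumed almost surely.
\end{proposition}

\subsection{Proofs}

\begin{pf}{Proof of proposition~\ref{p.hi}}
The limit exists by Jensen's inequality, as in (\ref{e.mono}). Let
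$u_n(s):=(M_n/c)\log(1+cs/M_n)$, so that
$X_n(s)=\ee^{-u_n(s)Z_n/M_n}$. Euler's integrals give
$\int_0^\infty s^{r-1}X_0(s)\,\dd s=\Gamma(r)\,C$ and
$$
\Gamma(r)\,(M_n/Z_n)^r=\int_0^\infty s^{r-1}\ee^{-sZ_n/M_n}\,\dd s
=\int_0^\infty u_n(s)^{r-1}u_n'(s)\,X_n(s)\,\dd s.
$$
For the upper bound, use the first integral of the display, the
inequality $\ee^{-sZ_n/M_n}\le X_n(s)$ and lemma~\ref{l.x}. For the
lower bound, use the second one, lemma~\ref{l.x} and Fatou's lemma,
since $u_n(s)\to s$ and $u_n'(s)\to1$.
\end{pf}

\begin{pf}{Proof of proposition~\ref{p.ra}}
Since $f_n$ and $M_n$ are $\cf_{n-1}$-measurable, the proofs of
(\ref{e.mono}), of lemma~\ref{l.x}, of (\ref{e.int}) and of part (1)
are unchanged, with $M_n$ inside the expectations. In part (2), since
$X_n(s)\le1$,
$$
\E_k\Bigl(\frac{X_n(s)}{1+cs/M_n}\Bigr)
\ge X_0(s)-\E_k\Bigl(\frac{cs}{M_n+cs}\Bigr).
$$
The last term tends to $0$ by bounded convergence. The conclusion
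follows from (\ref{e.int}) and Fatou's lemma, applied to the
nonnegative left hand sides.
\end{pf}

\section*{References}

\begin{description}
\item Heyde, C.C. (1970). Extension of a result of Seneta for the
super-critical Galton-Watson process. {\em Ann. Math. Statist.}
{\bf 41}, 739--742.

\item Lew, R.A. (1976). Bounds on negative moments. {\em SIAM J. Appl.
Math.} {\bf 30}, 728--731.

\item Ney, P.E. and Vidyashankar, A.N. (2003). Harmonic moments and
large deviation rates for supercritical branching processes. {\em Ann.
Appl. Probab.} {\bf 13}, 475--489.

\item Piau, D. (2004). Immortal branching Markov processes: averaging
properties and PCR applications. {\em Ann. Probab.} {\bf 32},
337--364.

\item Piau, D. (2005a). Confidence intervals for nonhomogeneous
branching processes and polymerase chain reactions. {\em Ann. Probab.}
{\bf 33}, 674--702.

\item Piau, D. (2005b). Harmonic moments of non homogeneous branching
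processes. arXiv:math/0510035.

\item Piau, D. (2006). Harmonic continuous-time branching moments.
{\em Ann. Appl. Probab.} {\bf 16}, 2078--2097.

\item Wooff, D.A. (1985). Bounds on reciprocal moments with
applications and developments in Stein estimation and
post-stratification. {\em J. Roy. Statist. Soc. Ser. B} {\bf 47},
362--371.
\end{description}

\end{document}
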